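\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tcolorbox}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtcolorbox{algorithm}[1]{title={#1},fonttitle=\bfseries}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\rd}[1]{\lfloor #1 \rfloor_\pi}

\title{A Simple $4$-Approximation for the Correlated Pandora's Problem\\ via Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal, Huang, and Zhu (2025) obtained an optimal $4$-approximation for the Correlated Pandora's Problem by rounding a convex program with Poisson processes.
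We give a short, elementary proof of this result: order the boxes by local search, and stop by the break-even rule of Ski Rental.
The analysis adds up one inequality per box.
The algorithm is deterministic, allows arbitrary costs and volumes, and reaches ratio $4$, with no additional $\varepsilon$, in polynomial time.
\end{abstract}

\section{Introduction}

Suppose that a city must choose a route for a tunnel.
The price of digging along a route becomes known only after an expensive survey, and nearby routes tend to cross similar rock.
In what order should the city survey the routes, and when should it stop surveying and start digging?

\citet{Weitzman} modeled such a search with boxes, each having a known opening cost and a hidden random volume.
The searcher pays for every box it opens, and then pays the volume of the one box it takes.
Weitzman found the optimal policy for independent volumes.

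\medskip\noindent{\bf Correlated Pandora's Problem.~}
\citet{CGTTZ} allowed the volumes to have any joint distribution.
Their benchmark, which is also ours, is the best \emph{partially adaptive} algorithm: its order of boxes is fixed in advance, while its stopping decision may depend on all it has seen.

\medskip\noindent{\bf Connection to MSSC.~}
With unit costs and volumes in $\{0,\infty\}$, the problem becomes Min Sum Set Cover (MSSC).
Approximating MSSC within any constant below $4$ is NP-hard \citep{FLT}, so $4$ is the best ratio one can hope for.

\subsection{Previous Approaches Using Greedy Rules and LP Rounding}

\citet{CGTTZ} find an order that is good when one can stop clairvoyantly, and remove the clairvoyance with a Ski Rental algorithm.
The losses of the two steps multiply to $9.22$.
\citet{GT} reach $4.43$ with a greedy rule that extends Weitzman's.

\citet{BHZ} gave the first, and to our knowledge the only, proof of ratio $4$.
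They solve a continuous-time relaxation, let the boxes arrive by Poisson processes, and apply a rule called Balanced Stopping.
The analysis couples two arrival processes, linearizes the resulting bound, and ends with a three-variable inequality whose verification takes a long case analysis.
They also study a rule called Delayed Activation, and prove ratio $4.075$ for a randomized version of it under unit costs.

\subsection{Our Results and Techniques}

We show that Delayed Activation is a $4$-approximation once the order is chosen by local search.
For an explicitly given distribution, the running time is polynomial for arbitrary costs.
With sample access, the time and the number of samples are polynomial in the number of boxes and the ratio of the largest to the smallest cost, as in \citet{BHZ}.
Table~\ref{tab:comparison} compares the algorithms.

\medskip\noindent{\bf Local Search Pays for Stopping.~}
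Let $T$ and $V$ be the opening cost and the volume paid by a clairvoyant searcher who follows our order, and let $T^*$ and $V^*$ be their counterparts for the best order.
Delayed Activation pays at most $T+2V$.
Now try moving each box, separately, to twice its time in the best order.
In each scenario, one of these moves replaces $T+V$ by at most $2T^*+V^*$, and all the others together cause a delay of at most $T/2$.
If no move improves $\E[T+V]$, then
\[
  \E[T+V] \le \E[2T^*+V^*] + \tfrac12\E[T],
  \qquad\text{that is,}\qquad
  \E[T+2V] \le \E[4T^*+2V^*].
\]
The delay involves $T$ but not $V$.
So the guarantee of local search contains a second copy of $V$, which is exactly what online stopping costs, and the two losses do not multiply.

\medskip\noindent{\bf Sources of the Ingredients.~}
The clairvoyant objective and the sampling argument come from \citet{CGTTZ}.
Delayed Activation and its bound $T+2V$ come from \citet{BHZ}.
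\citet{MBMW} proved that local search with insertion moves is a $4$-approximation for MSSC with costs.
They combine the insertion inequalities by LP duality, and our random insertion times play the role of their dual multipliers.
The cheapest-first initial order is from \citet{HLW}.
Our contributions are the extension of the insertion argument to volumes, the observation that it pays for stopping, and the removal of the usual $\varepsilon$ from polynomial-time local search.

Sections~\ref{sec:local} and~\ref{sec:general} contain the whole proof.
Its only external tool is Hoeffding's inequality, used for sampling.
\citet{BHZ} phrase their theorem for their own algorithm, and prove it for each scenario against an LP.
Appendix~\ref{app:poisson}, which our proof does not use, gives a short derivation of that form as well.

\begin{table}[ht]
\centering
\caption{Algorithms for the Correlated Pandora's Problem}
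\label{tab:comparison}
\small
\begin{tabular}{llll}
\toprule
\textbf{Source} & \textbf{Ordering} & \textbf{Stopping} & \textbf{Ratio}\\
\midrule
\textbf{This paper} & Local search & Delayed Activation & $4$\\
\citet{BHZ} & LP and Poisson Rounding & Balanced Stopping & $4$\\
\citet{GT} & Weitzman's rule & Weitzman's rule & $4.43$\\
\citet{CGTTZ} & LP and Greedy & Ski Rental & $9.22$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{Correlated Pandora's Problem}

There are $n$ boxes with known costs $c_i\ge0$.
The vector of volumes $v\in[0,\infty]^n$, called the \emph{scenario}, is drawn from a distribution $\D$.
Opening box $i$ costs $c_i$ and reveals $v_i$.
An algorithm must eventually take an opened box, and its objective is its total opening cost plus the volume of that box.
We assume $\E[\min_i v_i]<\infty$, since otherwise every algorithm has infinite expected objective.

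\medskip\noindent{\bf Costs as Time.~}
Given an order $\pi$ of the boxes, the \emph{completion time} $C_i$ is the total cost of box $i$ and all boxes before it.

\subsection{Partially Adaptive Algorithms}

Let $\OPT$ be the optimal expected objective among algorithms that open the boxes in a fixed order and stop adaptively.
Define the \emph{clairvoyant objective} of an order $\pi$ by
\[
  M_\pi(v)=\min_i\,(C_i+v_i),\qquad \Phi(\pi)=\E_{v\sim\D}\big[M_\pi(v)\big].
\]
Let $b$ be the first box in $\pi$ attaining the minimum, and put $T=C_b$ and $V=v_b$.
These depend on the scenario, and $M_\pi(v)=T+V$.

Fix an order $\pi^*$ that minimizes $\Phi$, and write $C_i^*$, $b^*$, $T^*$, $V^*$, and $\Phi^*$ for the corresponding quantities.
An algorithm that follows an order and takes box $i$ pays at least $C_i+v_i$.
Hence
\begin{equation}\label{eq:benchmark}
  \Phi^*=\E[T^*+V^*]\le\OPT .
\end{equation}

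\section{Locally Optimal Case}
\label{sec:local}

This section proves ratio $4$ for a locally optimal order, leaving the running time to Section~\ref{sec:general}.
The two lemmas hold for an arbitrary order $\pi$.

\subsection{Delayed Activation}

\begin{algorithm}{Delayed Activation along $\pi$}
\begin{enumerate}
  \item Go through the boxes in the order $\pi$. Open the next box $j$ if $C_j\le C_i+v_i$ for every box $i$ opened so far.
  \item Once this test fails or no box remains, stop and take the smallest volume seen.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:stop}
In every scenario, Delayed Activation pays at most $T+2V$.
\end{lemma}

\begin{proof}
Each box $j$ up to and including $b$ satisfies $C_j\le T\le M_\pi(v)\le C_i+v_i$ for all $i$.
So $b$ is opened, and the volume taken is at most $V$.
Any box $j$ opened after $b$ satisfies $C_j\le C_b+v_b$.
So the total opening cost is at most $T+V$.
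\end{proof}

\subsection{Insertion Moves}

For a time $\tau\ge0$, the boxes $j$ with $C_j\le\tau$ form a prefix of $\pi$.
Let $\rd{\tau}$ be the total cost of this prefix, i.e., the largest of $0,C_1,\dots,C_n$ that is at most $\tau$.
\emph{Inserting box $i$ at time $\tau$} means moving $i$ to the position right after this prefix, or doing nothing if $i$ already belongs to the prefix.
Denote the resulting order by $\pi[i,\tau]$.

After the insertion, box $i$ completes by time $\rd{\tau}+c_i$.
The boxes in the prefix are not delayed, and no box is delayed by more than $c_i$.
Using box $i$ and box $b$, respectively, in the minimum that defines $M$, we get
\begin{align}
  M_{\pi[i,\tau]}(v) &\le \rd{\tau}+c_i+v_i, \label{eq:switch}\\
  M_{\pi[i,\tau]}(v) &\le M_\pi(v)+c_i\cdot\mathbf 1[\tau<T]. \label{eq:stay}
\end{align}

Let $\gamma(\pi)=\max_{i,\tau}\big(\Phi(\pi)-\Phi(\pi[i,\tau])\big)\ge0$ be the largest gain from one insertion.
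We call $\pi$ \emph{locally optimal} if $\gamma(\pi)=0$.

\subsection{Comparing with the Best Order}

The order $\pi^*$ opens box $i$ during $[C_i^*-c_i,\,C_i^*]$.
Draw $\tau_i$, independently of the scenario, uniformly from the doubled interval
\[
  A_i=[\,2C_i^*-2c_i,\ 2C_i^*\,].
\]
Let $\delta_i=\E\big[\tau_i-\rd{\tau_i}\big]\ge0$.
We keep track of this rounding slack only for use in Section~\ref{sec:general}.

\begin{lemma}\label{lem:key}
For every order $\pi$,
\[
  \E[T+2V]\ \le\ 4\E[T^*]+2\E[V^*]+2n\,\gamma(\pi)-2\E[\delta_{b^*}].
\]
\end{lemma}

\begin{proof}
Fix a scenario $v$, and let $d_i(v)=\E_{\tau_i}\big[M_{\pi[i,\tau_i]}(v)\big]-M_\pi(v)$.

First consider $i=b^*$.
Since $\E[\tau_i]+c_i=2C_i^*=2T^*$, inequality~\eqref{eq:switch} gives
\[
  d_{b^*}(v)\le 2T^*+V^*-\delta_{b^*}-(T+V).
\]

For the other boxes we use~\eqref{eq:stay}.
The interval $A_i$ has length $2c_i$, and these intervals have disjoint interiors.
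Therefore
\[
  \sum_{i\ne b^*}d_i(v)\ \le\ \sum_i c_i\Pr[\tau_i<T]\ =\ \frac12\sum_i\big|A_i\cap[0,T)\big|\ \le\ \frac T2 .
\]

Add the two bounds and take the expectation over $v$.
For each $i$ we have $\E_v[d_i(v)]=\E_{\tau_i}\big[\Phi(\pi[i,\tau_i])\big]-\Phi(\pi)\ge-\gamma(\pi)$, so
\[
  -n\,\gamma(\pi)\ \le\ \E\Big[2T^*+V^*-\delta_{b^*}-\frac T2-V\Big].
\]
Multiplying by $2$ and rearranging proves the lemma.
\end{proof}

Lemmas~\ref{lem:stop} and~\ref{lem:key}, together with~\eqref{eq:benchmark}, give the following.

\begin{theorem}\label{thm:local}
Along any locally optimal order, the expected objective of Delayed Activation is at most $4\E[T^*]+2\E[V^*]\le4\cdot\OPT$.
\end{theorem}

\section{General Case}
\label{sec:general}

Reaching an exact local optimum might take many moves.
We now show that the slack $\delta_{b^*}$ lets the search end early at no loss in the ratio.

\subsection{Approximate Local Optima}

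Let $\pi_0$ list the boxes from cheapest to most expensive.
In this order, every box $i$ completes by time $nc_i$.
Using box $b^*$ in each scenario, and then $c_{b^*}\le T^*$, we get
\begin{equation}\label{eq:initial}
  \E[T^*+V^*]\ =\ \Phi^*\ \le\ \Phi(\pi_0)\ \le\ \E[n\,c_{b^*}+V^*]\ \le\ n\,\Phi^* .
\end{equation}
In particular, $\E[c_{b^*}]\ge\E[T^*]/n$.

\begin{lemma}\label{lem:approx}
If $\gamma(\pi)\le\Phi^*/(2n^3)$, then the expected objective of Delayed Activation along $\pi$ is at most $4\cdot\OPT$.
\end{lemma}

\begin{proof}
We claim that $\delta_i\ge c_i/(2n)$, which is trivial if $c_i=0$.
Otherwise, the completion times of $\pi$ cut $A_i$ into at most $n+1$ pieces, whose lengths $\ell_k$ sum to $2c_i$.
Inside a piece, $\tau-\rd{\tau}$ is at least the distance from $\tau$ to the left end of the piece.
By Cauchy--Schwarz,
\[
  \delta_i\ \ge\ \frac1{2c_i}\sum_k\frac{\ell_k^2}{2}\ \ge\ \frac{c_i}{n+1}\ \ge\ \frac{c_i}{2n}.
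\]
Hence $2\E[\delta_{b^*}]\ge\E[c_{b^*}]/n\ge\E[T^*]/n^2$.
By Lemmas~\ref{lem:stop} and~\ref{lem:key}, the expected objective is at most
\[
  \Big(4-\frac1{n^2}\Big)\E[T^*]+2\E[V^*]+\frac{\Phi^*}{n^2}\ \le\ 4\,\Phi^*\ \le\ 4\cdot\OPT. \qedhere
\]
\end{proof}

\subsection{Proof of \texorpdfstring{$4$}{4}-Approximation}

\begin{algorithm}{Local Search with Delayed Activation (threshold $\Delta$)}
\begin{enumerate}
  \item Start with $\pi=\pi_0$.
  \item While some insertion lowers $\Phi(\pi)$ by more than $\Delta$, perform it.
  \item Run Delayed Activation along $\pi$.
\end{enumerate}
\end{algorithm}

The algorithm is partially adaptive, because the order is fixed before any box is opened.
In Step~2 it suffices to try $\tau\in\{0,C_1,\dots,C_n\}$, so each round evaluates $\Phi$ on $O(n^2)$ orders.

\begin{theorem}\label{thm:main}
For a suitable $\Delta$, Local Search with Delayed Activation has expected objective at most $4\cdot\OPT$ in both of the following models.
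\begin{enumerate}
  \item[(a)] If $\D$ is given as a list of $m$ scenarios and their probabilities, the algorithm is deterministic and uses $O(n^7m)$ arithmetic operations.
  \item[(b)] If $\D$ is given by samples and the costs are positive, the algorithm run on the empirical distribution attains the guarantee with probability at least $1-\eta$. Its time and sample complexity are polynomial in $n$, $\log(1/\eta)$, and $\kappa=c_{\max}/c_{\min}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $\Delta=\Phi(\pi_0)/(2n^4)$.
Since $\Phi\ge0$, the search makes at most $2n^4$ moves, and each evaluation of $\Phi$ takes $O(nm)$ operations.
At the end, $\gamma(\pi)\le\Delta\le\Phi^*/(2n^3)$ by~\eqref{eq:initial}, so Lemma~\ref{lem:approx} applies.

(b) Take $\Delta=c_{\min}/(4n^3)$.
Any two orders satisfy $|M_\pi(v)-M_{\pi'}(v)|\le nc_{\max}$.
By Hoeffding's inequality, the average of this difference over $m$ samples is within $\Delta$ of $\Phi(\pi)-\Phi(\pi')$, except with probability at most $2\exp\big(-m\Delta^2/(2n^2c_{\max}^2)\big)$.
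With $m=\lceil32n^8\kappa^2\ln(2(n!)^2/\eta)\rceil$, all pairs of orders are estimated to this accuracy with probability at least $1-\eta$.

The search on the empirical distribution makes at most $nc_{\max}/\Delta=4n^4\kappa$ moves.
At the end, every insertion has empirical gain at most $\Delta$, and thus true gain at most $2\Delta$.
Since $\Phi^*\ge c_{\min}$, we have $\gamma(\pi)\le2\Delta\le\Phi^*/(2n^3)$, and Lemma~\ref{lem:approx} applies again.
\end{proof}

\section{Further Related Work}

For MSSC, ratio $4$ is attained by Greedy \citep{FLT}, by local search \citep{MBMW}, and by LP rounding \citep{BBFT}.
\citet{GT} carried the first method over to the Correlated Pandora's Problem, \citet{BHZ} the third, and this paper the second.
\citet{HLW} extended local search in a different direction, to a class of submodular covering objectives, with ratio $4+\varepsilon$ in polynomial time.
Representing a job by a uniformly random point of its processing interval, as our $\tau_i$ does, is familiar from mean busy times in scheduling \citep{GQSSW}.

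Competing with fully adaptive algorithms is a separate question, which \citet{CGMT} related to the Uniform Decision Tree problem.

\appendix

\section{Balanced Stopping without Case Analysis}
\label{app:poisson}

Here we reprove the guarantee of the particular algorithm of \citet{BHZ}.
The split into good and bad arrivals in Step~2 is their idea.
Steps~1 and~3 replace the rest of their analysis.
Costs are positive, as their arrival rates require, and $x_+$ denotes $\max\{x,0\}$.

\medskip\noindent{\bf The LP.~}
The variables $X_i(t)$ and $Z_i(t\mid v)$ are distribution functions of measures on $[0,\infty)$ with mass at most $1$, so they vanish for $t<0$.
The constraints are
\[
  \sum_i\big(X_i(t)-X_i(t-c_i)\big)\le1,\qquad
  \mathrm dZ_i(t\mid v)\le\mathrm dX_i(t),\qquad
  \sum_iZ_i(\infty\mid v)=1 .
\]
The objective is the expectation of $\LP(v)=\sum_i\int(t+c_i+v_i)\dif Z_i(t\mid v)$.
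The optimum is at most $\Phi^*\le\OPT$: let $X_i$ jump from $0$ to $1$ at $C_i^*-c_i$, and let $Z_i=X_i$ for $i=b^*$ and $Z_i=0$ otherwise.

\medskip\noindent{\bf The Algorithm.~}
In Poisson Rounding, the boxes arrive by independent Poisson processes with rates
\[
  \lambda_i(\tau)=\frac2{c_i\tau}\int_0^{\tau/2}\big(X_i(t)-X_i(t-c_i)\big)\dif t
  =\frac2{c_i\tau}\int_{\tau/2-c_i}^{\tau/2}X_i(t)\dif t .
\]
The two expressions show, respectively, that
\begin{equation}\label{eq:rates}
  \sum_ic_i\lambda_i(\tau)\le1
  \qquad\text{and}\qquad
  \lambda_i(\tau)\ge\frac2\tau\,X_i\Big(\frac\tau2-c_i\Big).
\end{equation}
Let $\alpha_i$ be the first arrival time of box $i$, and let $\beta_i=c_i+v_i$.
Balanced Stopping opens the boxes as they arrive, stops at time $S=\min_i\max\{\alpha_i,\beta_i\}$, and takes a box $J$ attaining this minimum.

\begin{theorem}[\citealp{BHZ}]
For every feasible LP solution and every scenario $v$, the expected objective of Balanced Stopping with Poisson Rounding is at most $4\cdot\LP(v)$.
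\end{theorem}

\begin{proof}
Fix $v$ with $\LP(v)<\infty$.
Define a random pair $(I,Y)$ by $\Pr[I=i,\,Y\le y]=Z_i(y-c_i\mid v)$, so that $Y\ge c_I$ and $\LP(v)=\E[Y+v_I]$.
Put $W=2Y+v_I\ge\beta_I$, and let $G=\exp(\E\ln W)\in(0,\infty)$ be its geometric mean.

By~\eqref{eq:rates}, $\lambda_i(\tau)\ge\frac2\tau\Pr[I=i,\,W\le\tau]$.
So we may split the arrivals of each box $i$ into a \emph{good} process with the latter rate and an independent \emph{bad} process.
Let $\sigma$ be the time of the first good arrival, and $K$ its box.
The total good rate is $\frac2\tau\Pr[W\le\tau]$, and hence
\begin{equation}\label{eq:tail}
  \Pr[\sigma>\theta]=\exp\Big(-2\E\Big[\Big(\ln\frac\theta W\Big)_+\Big]\Big)\le\min\Big\{1,\frac{G^2}{\theta^2}\Big\}.
\end{equation}
Good arrivals of box $i$ occur only from time $\beta_i$ on, so $S\le\sigma<\infty$ almost surely.

\medskip\noindent{\bf Step 1: The expected opening cost, including that of $J$, is at most $\E[S]$.~}
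Box $i$ is opened only if $\alpha_i$ is finite and at most $S_{-i}=\min_{j\ne i}\max\{\alpha_j,\beta_j\}$, which is independent of $\alpha_i$.
This has probability
\[
  \int_0^\infty\lambda_i(\tau)\Pr[\alpha_i\ge\tau]\Pr[S_{-i}\ge\tau]\dif\tau
  \ \le\ \int_0^\infty\lambda_i(\tau)\Pr[S\ge\tau]\dif\tau .
\]
Multiply by $c_i$, sum over $i$, and apply~\eqref{eq:rates}.

\medskip\noindent{\bf Step 2: $\E[S+v_J]\le\E[\sigma+v_K]$.~}
Condition on the bad arrivals, and let $\rho\in(0,\infty]$ be the stopping time that they alone would produce.
Then $S=\min\{\rho,\sigma\}$.
If $\sigma<\rho$, then $(S,J)=(\sigma,K)$ almost surely.
If $\sigma\ge\rho$, then $S+v_J\le2\rho$, because $v_J\le\beta_J\le S=\rho$.
On the other hand, the total good rate is at most $2/\tau$, so
\[
  \E[\sigma\mid\sigma\ge\rho]\ \ge\ \rho+\int_\rho^\infty\frac{\rho^2}{\theta^2}\dif\theta\ =\ 2\rho .
\]

\medskip\noindent{\bf Step 3: $\E[\sigma+v_K]\le4\cdot\LP(v)$.~}
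Let $L=\ln(G/W)$, so that $\E[L]=0$.
By~\eqref{eq:tail}, we have $\E[\sigma]\le2G$ and
\[
  \E[v_K]=\E\Big[v_I\int_W^\infty\frac2\theta\Pr[\sigma>\theta]\dif\theta\Big]
  \le\E\big[v_I(1+2L_+)\big]\le2\E[v_I]+\E\big[WL_+^2\big],
\]
where the last step uses $2x\le1+x^2$ and $v_I\le W$.
For either sign of $L$,
\[
  WL_+^2\ \le\ 2W\int_0^Ls\,e^s\dif s\ =\ 2\,(GL-G+W),
\]
and the right-hand side has expectation $2\E[W]-2G$.
Therefore $\E[\sigma+v_K]\le2\E[W]+2\E[v_I]=4\E[Y+v_I]=4\cdot\LP(v)$.

\medskip
By Step~1, the expected objective is at most $\E[S+v_J]$, and Steps~2 and~3 bound this by $4\cdot\LP(v)$.
\end{proof}

\end{document}
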